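\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

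\begin{document}

\title[Pseudo-differential forms of Brascamp--Lieb type]
{Boundedness of multilinear pseudo-differential forms of Brascamp--Lieb type at the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multilinear forms with symbols in the H\"ormander class $S^m_{\rho,\delta}$, $\rho<1$, whose kernels are singular along a general subspace or submanifold of a product of Euclidean spaces. For subspaces we find the critical order for boundedness on Lebesgue spaces and show that it is always attained. Every linear Brascamp--Lieb inequality, and for $\rho\ge1/2$ every nonlinear one, thereby has a sharp extension to these symbols. We also treat the class $S_{0,0}$ on Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $E=\R^{n_1}\times\dots\times\R^{n_N}$. Fix a smooth map $\Phi:E\to\R^d$, $d\ge1$, such that $\Phi(0)=0$ and $\Phi'(0)$ is onto. To a function $\sigma$ on $E\times\R^d$ we attach the form
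\[
\Lambda_\sigma(f_1,\dots,f_N)=\int_{\R^d}\int_E e^{-i\eta\cdot\Phi(z)}\sigma(z,\eta)\prod_{j=1}^Nf_j(z_j)\,dz\,d\eta,
\qquad f_j\in\Sh(\R^{n_j}).
\]
We put $\pi_jz=z_j$, $H=\ker\Phi'(0)$ and $G=H^\perp$, and we always assume that
\begin{equation}\label{onto}
\pi_jH=\R^{n_j},\qquad j=1,\dots,N.
\end{equation}

Let $\Omega$ be $E$ or a closed ball centered at $0$. If $\Phi$ is not linear, $\Omega$ is a ball on which $\Phi$ is a submersion. For $m\in\R$ and $0\le\delta\le\rho<1$, the class $S^m_{\rho,\delta}(\Omega)$ consists of the smooth $\sigma$ which vanish for $z\notin\Omega$ and satisfy
\[
|\pa_z^\gamma\pa_\eta^{\gamma'}\sigma(z,\eta)|\le C_{\gamma,\gamma'}(1+|\eta|)^{m+\delta|\gamma|-\rho|\gamma'|}.
\]
The inner integral above then decreases rapidly in $\eta$, and the kernel of $\Lambda_\sigma$ is a conormal distribution of $\{\Phi=0\}$ (see \cite{Ho}). The notation
\[
\Op(S^m_{\rho,\delta}(\Omega))\subset B(X_1\times\dots\times X_N)
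\]
means that each $\sigma$ in the class satisfies $|\Lambda_\sigma(f_1,\dots,f_N)|\le C_\sigma\prod_j\|f_j\|_{X_j}$ for all $f_j\in\Sh$.

Two special cases have been studied extensively. In the first, $H$ is the diagonal of $(\R^n)^{l+1}$. If $\Phi(z_0,\dots,z_l)=(z_1-z_0,\dots,z_l-z_0)$ and $\sigma=\sigma(z_0,\eta)$, then $\Lambda_\sigma$ is a multiple of $\int T_\sigma(f_1,\dots,f_l)f_0$, where $T_\sigma$ is the usual $l$-linear pseudo-differential operator. For $l=1$ the following is classical.

\begin{thmA}[\cite{CV,Fe,CM}]
Let $1<p<\infty$. All $T_\sigma$ with $\sigma\in S^m_{\rho,\rho}$ are bounded on $L^p$ if and only if $m\le-(1-\rho)n|1/p-1/2|$.
\end{thmA}

The case $p=2$ is the Calder\'on--Vaillancourt theorem. B\'enyi--Torres \cite{BT} found that it has no bilinear counterpart at order zero, and the correct order was then determined.

\begin{thmB}[\cite{MT1,MT2,KMT}]
Let $1<p,p_1,\dots,p_l<\infty$ and $1/p=\sum_j1/p_j$. Suppose that $\rho=0$ or $l=2$. All $T_\sigma$ with $\sigma\in S^m_{\rho,\rho}$ map $L^{p_1}\times\dots\times L^{p_l}$ to $L^p$ if and only if
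\[
m\le(1-\rho)\Big(\min\Big\{\frac np,\frac n2\Big\}-\sum_{j=1}^l\max\Big\{\frac n{p_j},\frac n2\Big\}\Big).
\]
\end{thmB}

The bilinear case is due to Miyachi--Tomita, and the case $\rho=0$, $l\ge3$ to Kato--Miyachi--Tomita. These authors also treat Hardy spaces. For related maximal function estimates and sparse bounds, see Park--Tomita \cite{PT} and Cao--Du--Yabuta \cite{CDY}. On Besov spaces Shida proved the next theorem.

\begin{thmC}[\cite{Sh}]
Let $l\ge2$, $1/p\le\sum_j1/p_j$, $1/q\le\sum_j1/q_j$, and
\[
m=\min\Big\{\frac np,\frac n2\Big\}-\sum_{j=1}^l\max\Big\{\frac n{p_j},\frac n2\Big\}+\sum_{j=1}^ls_j-s.
\]
If $s_j<\max\{n/p_j,n/2\}$ and $s>-\max\{n/p',n/2\}$, then all $T_\sigma$ with $\sigma\in S^m_{0,0}$ map $B^{s_1}_{p_1,q_1}\times\dots\times B^{s_l}_{p_l,q_l}$ to $B^s_{p,q}$. The corresponding non-strict inequalities are necessary.
\end{thmC}

In the second special case $H$ is general but $\sigma=1$. Then $\Lambda_\sigma$ integrates $f_1\otimes\dots\otimes f_N$ over $\{\Phi=0\}$, and its boundedness is the Brascamp--Lieb inequality. The relevant condition is
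\begin{equation}\label{BL}
\dim V\le\sum_{j=1}^N\frac{\dim\pi_jV}{p_j}\qquad\text{for all subspaces }V\subset H.
\end{equation}

\begin{thmD}[\cite{BCCT,BBBCF}]
Let $1\le p_j\le\infty$. For linear $\Phi$, the form $\Lambda_1$ is bounded on $L^{p_1}\times\dots\times L^{p_N}$ if and only if \eqref{BL} holds with equality for $V=H$. For nonlinear $\Phi$, the same condition gives the bound near the origin.
\end{thmD}

Our goal is to solve the problem of Theorems A and B in the generality of Theorem D, and also for the data which Theorem D excludes. For $\theta\in[0,1]^N$ and subspaces $V,F\subset E$, put
\[
e_\theta(V)=\dim V-\sum_{j=1}^N\theta_j\dim\pi_jV,\qquad
\kappa_F(\theta)=\max_{V\subset F}e_\theta(V)\ge0.
\]
Given $1\le p_1,\dots,p_N\le\infty$, we define
\begin{equation}\label{order}
\alpha_j=1-\frac1{p_j},\qquad\beta_j=\min\Big\{\alpha_j,\frac12\Big\},\qquad
m_\rho=-\rho\,\kappa_G(\alpha)-(1-\rho)\,\kappa_G(\beta).
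\end{equation}
Below, $h^1$ is the local Hardy space and $h^p=L^p$ for $1<p\le\infty$. The main theorem is the following.

\begin{thm}\label{main}
Let $1\le p_1,\dots,p_N\le\infty$, $0\le\delta\le\rho<1$ and $m\le m_\rho$. Then
\begin{equation}\label{bdd}
\Op(S^m_{\rho,\delta}(\Omega))\subset B(h^{p_1}\times\dots\times h^{p_N})
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\Phi$ is linear and $\Omega$ is any ball;
\item[(b)] $\Phi$ is linear, \eqref{BL} holds, and $\Omega=E$;
\item[(c)] $\Phi$ is arbitrary, $\rho\ge1/2$, and $\Omega$ is a sufficiently small ball.
\end{enumerate}
\end{thm}

The next theorem shows that the order $m_\rho$ is sharp.

\begin{thm}\label{nec}
Suppose that \eqref{bdd} holds for some $m\in\R$.
\begin{enumerate}
\item If $\Phi$ is linear and $\delta=\rho$, then $m\le m_\rho$.
\item If \eqref{BL} holds, and if $\Phi$ is linear or $\rho\ge1/2$, then $m\le m_\rho$.
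\item If $\Omega=E$, then \eqref{BL} holds.
\end{enumerate}
When $\Omega=E$, parts (2) and (3) use only symbols independent of $z$.
\end{thm}

Thus, for every subspace $H$ satisfying \eqref{onto} and all exponents, the class $S^m_{\rho,\rho}$ is locally bounded exactly when $m\le m_\rho$. Under \eqref{BL} the order can be computed (Lemma \ref{dual}), and it depends on $H$ only through its dimension.

\begin{cor}\label{cor}
For linear $\Phi$ and $\Omega=E$, the inclusion \eqref{bdd} holds if and only if \eqref{BL} holds and
\begin{equation}\label{universal}
m\le\dim H-\sum_{j=1}^N\frac{n_j}{p_j}-(1-\rho)\sum_{j=1}^Nn_j\Big(\frac12-\frac1{p_j}\Big)_+.
\end{equation}
If $\Phi$ is nonlinear, \eqref{BL} holds, $\rho\ge1/2$ and $\Omega$ is small, then \eqref{bdd} is again equivalent to \eqref{universal}.
\end{cor}

For Besov spaces we need the family $\I$ of the supports $\{j:v_j\ne0\}$ of the nonzero vectors $v\in G$. For $I\subset\{1,\dots,N\}$ let
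\[
G_I=\{v\in G:v_j=0\text{ for }j\notin I\},\qquad
\vartheta(I)=\sum_{j\in I}s_j-m-\kappa_{G_I}(\beta).
\]

\begin{thm}\label{besov}
Let $\Phi$ be linear, $1\le p_j\le\infty$, $0<q_j\le\infty$ and $m,s_j\in\R$. Let $\Omega$ be a ball, or let $\Omega=E$ and assume \eqref{BL}. If
\begin{equation}\label{bddB}
\Op(S^m_{0,0}(\Omega))\subset B(B^{s_1}_{p_1,q_1}\times\dots\times B^{s_N}_{p_N,q_N}),
\end{equation}
then $\vartheta\ge0$ on $\I$. Conversely, \eqref{bddB} holds if $\vartheta\ge0$ on $\I$ and
\begin{equation}\label{qcond}
\sum_{j\in I\setminus I'}\frac1{q_j}\ge1\quad\text{whenever } I'\subsetneq I\text{ belong to }\I_0=\{\emptyset\}\cup\{J\in\I:\vartheta(J)=0\}.
\end{equation}
In particular, if all $q_j\le1$, then \eqref{bddB} is equivalent to $\vartheta\ge0$ on $\I$.
\end{thm}

Let us compare these theorems with the earlier ones.

First, let $H$ be the diagonal. Then \eqref{BL} says that $\sum_j1/p_j\ge1$, and Corollary \ref{cor} gives Theorems A and B for all $l$ and all $0\le\rho<1$. In Theorem \ref{besov}, $\I$ consists of all sets with at least two elements, and $\kappa_{G_I}(\beta)=\sum_{j\in I}\max\{n/p_j,n/2\}-n$. At the order of Theorem C, with $(s_0,p_0,q_0)=(-s,p',q')$, we get
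\[
\vartheta(I)=\sum_{j\notin I}\big(\max\{n/p_j,n/2\}-s_j\big).
\]
This recovers Theorem C in the Banach range and shows where its conditions on $s_j$ and $s$ come from.

Second, consider any inequality of Theorem D. The first two terms in \eqref{universal} cancel. Hence \emph{the Calder\'on--Vaillancourt theorem at order zero holds for a Brascamp--Lieb inequality if and only if all its exponents are at most $2$}. H\"older's inequality for three or more functions always has an exponent larger than $2$, which accounts for the example of B\'enyi--Torres. For the Loomis--Whitney inequality in $\R^n$, $n\ge3$, the critical order is $-(1-\rho)n(n-3)/2$. The nonlinear case applies, for instance, to Young's inequality near the identity of a Lie group.

Third, we comment on the proof. The estimate for one dyadic piece of $\sigma$ combines the Fourier series method of Coifman--Meyer \cite{CM}, used with amalgam norms as in \cite{KMT,Sh}, with two discrete Brascamp--Lieb inequalities, one on $H$ and one on $G$. The main difficulty is to add the pieces at the critical order. We show that the smallest subspace of $G$ maximizing $e_\beta$ selects a set $J$ of indices with $\sum_{j\in J}1/p_j\ge1$. Each $f_j$, $j\in J$, is then split into $\ell^{p_j}$-summable parts which interact essentially with one dyadic scale only.

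We do not treat $p_j<1$ or $\rho=1$, nor the modulation invariant singular forms surveyed in \cite{DT}. When \eqref{BL} fails, we claim sharpness only for linear $\Phi$ and $\delta=\rho$. The restriction $\rho\ge1/2$ in (c) cannot be removed (Remark \ref{half}).

Section 2 collects notation and the estimates for subspaces and lattice sums. Theorems \ref{main}, \ref{nec} and \ref{besov} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with an inessential constant, and $A\approx B$ if also $B\lesssim A$. We put $n_*=\dim E$, $\la x\ra=(1+|x|^2)^{1/2}$ and $1/\p=(1/p_j)_j$. The closed ball of radius $L$ about $0$ is $B_L$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

Let $\{\psi_k\}_{k\ge0}$ be a standard dyadic partition of unity, with $\psi_0$ supported in $B_2$ and $\psi_k$ in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. The Besov norm is $\|f\|_{B^s_{p,q}}=\|2^{ks}\|\psi_k(D)f\|_{L^p}\|_{\ell^q_k}$. We shall use the embedding (see \cite{Tr})
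\begin{equation}\label{emb}
h^p\hookrightarrow B^0_{p,\max\{p,2\}},\qquad1\le p\le\infty.
\end{equation}
By Goldberg \cite{Go}, each $f\in h^1$ is a sum $\sum_i\lambda_ib_i$ with $\sum|\lambda_i|\lesssim\|f\|_{h^1}$. Here $b_i$ is supported in a cube $Q_i$, $|b_i|\le|Q_i|^{-1}$, and $\int b_i=0$ if $|Q_i|<1$.

\begin{lem}\label{dec}
Let $1\le p\le\infty$ and $f\in\Sh(\R^n)$. Then $f=\sum_{\ell\ge0}g_\ell$ in the sense of distributions, and there are numbers $t_\ell$ with $\|t\|_{\ell^p}\lesssim\|f\|_{h^p}$ such that:
\begin{enumerate}
\item[(i)] $\|g_\ell\|_{L^p}\le t_\ell$, and for $\ell\ge1$ we have $g_\ell=2^{-\ell}\dv\mathbf h_\ell$ with $\|\mathbf h_\ell\|_{L^p}\le t_\ell$;
\item[(ii)] if $p\ge2$, then $\supp\widehat{g_\ell}\subset B_{2^{\ell+1}}$;
\item[(iii)] if $p<2$, then $\|g_\ell^*\|_{L^p}\le t_\ell$, where $g_\ell^*(x)=\|g_\ell\|_{L^\infty(x+B_{2^{-\ell}})}$.
\end{enumerate}
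\end{lem}

\begin{proof}
For $p\ge2$ take $g_\ell=\psi_\ell(D)f$, $\mathbf h_\ell=2^\ell\nabla\Delta^{-1}g_\ell$ and $t_\ell=C\|g_\ell\|_{L^p}$, and use \eqref{emb}.

For $p<2$ we note that a bounded function $b$ with integral zero on a cube $Q$ of side $\ell(Q)$ is the divergence of a field supported in $Q$ and bounded by $C\ell(Q)\|b\|_{L^\infty}$. Indeed, let $\mathbb E_i$ be the average over $Q$ in the first $i$ variables, and integrate $\mathbb E_{i-1}b-\mathbb E_ib$ in the $i$th variable.

If $p=1$, let $g_0$ be the sum of the terms $\lambda_ib_i$ with $\ell(Q_i)\ge1$, and let $g_\ell$ be the sum of those with $2^{-\ell}\le\ell(Q_i)<2^{1-\ell}$. Take for $t_\ell$ a multiple of the corresponding sum of the $|\lambda_i|$.

If $1<p<2$, we use the usual stopping cubes. Write $f_Q$ for the mean of $f$ on $Q$. Select all dyadic unit cubes. Inside each selected $Q$, select the maximal dyadic cubes $Q'$ with $|f|_{Q'}>2|f|_Q$. The sets $E_Q=Q\setminus\bigcup Q'$ are disjoint and $|E_Q|\ge|Q|/2$. The maximal theorem therefore gives $\sum_Q(|f|_Q)^p|Q|\lesssim\|f\|_{L^p}^p$. The function
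\[
b_Q=f1_{E_Q}+\sum_{Q'}f_{Q'}1_{Q'}-f_Q1_Q
\]
has integral zero and is $O(|f|_Q)$, and $f=\sum_{\ell(Q)=1}f_Q1_Q+\sum_Qb_Q$. Let $g_\ell$ be the sum of the terms with $\ell(Q)=2^{-\ell}$, and let $t_\ell^p=C\sum_{\ell(Q)=2^{-\ell}}(|f|_Q)^p|Q|$.
\end{proof}

We turn to the functions $e_\theta$. Since $\dim\pi_j(U\cap W)+\dim\pi_j(U+W)\le\dim\pi_jU+\dim\pi_jW$, we have
\begin{equation}\label{super}
e_\theta(U\cap W)+e_\theta(U+W)\ge e_\theta(U)+e_\theta(W).
\end{equation}
By a maximizer of $e_\theta$ we mean a subspace $U\subset G$ with $e_\theta(U)=\kappa_G(\theta)$. We call $\p$ \emph{reduced} if, for every $j$ with $p_j>2$, some maximizer $U$ of $e_\alpha$ has $\pi_jU\ne0$. Part (1) below is the dimension count behind the Fourier duality of \cite{BBBCF,BJ}.

\begin{lem}\label{dual}
\begin{enumerate}
\item $\kappa_G(\alpha)=\kappa_H(1/\p)+\sum_jn_j/p_j-\dim H$.
\item If \eqref{BL} holds, then $\p$ is reduced and $m_\rho$ equals the right side of \eqref{universal}.
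\item For any $\p$ there is a reduced $\widetilde\p$ with $\min\{p_j,2\}\le\widetilde p_j\le p_j$ and the same $m_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $\kappa_F(\theta)$ is the maximum of $\dim(F\cap Y)-\sum_j\theta_j\dim Y_j$ over the product subspaces $Y=Y_1\times\dots\times Y_N$. Since $\dim(G\cap Y)=\dim Y-\dim H+\dim(H\cap Y^\perp)$, we have
\[
\dim(G\cap Y)-\sum_j\alpha_j\dim Y_j=\dim(H\cap Y^\perp)-\sum_j\frac{\dim Y_j^\perp}{p_j}+\sum_j\frac{n_j}{p_j}-\dim H.
\]
Now maximize over $Y$.

(2) Condition \eqref{BL} says that $\kappa_H(1/\p)=0$. By (1), $\kappa_G(\alpha)=\dim G-\sum_j\alpha_jn_j\le e_\alpha(G)$. Hence $G$ is a maximizer of $e_\alpha$, and $\pi_jG=\R^{n_j}$ when $\alpha_j>0$. So $\p$ is reduced, $G$ also maximizes $e_\beta$, and $\kappa_G(\beta)=\kappa_G(\alpha)+\sum_jn_j(\alpha_j-\beta_j)$.

(3) Among the $\widetilde\alpha$ with $\beta_j\le\widetilde\alpha_j\le\alpha_j$ and $\kappa_G(\widetilde\alpha)=\kappa_G(\alpha)$, choose one with the least sum. It has the same $\beta$. Suppose that $\widetilde\alpha_j>1/2$ and that every maximizer of $e_{\widetilde\alpha}$ has zero $j$th projection. Only finitely many dimension vectors occur, so $\widetilde\alpha_j$ could be lowered without changing $\kappa_G$. This contradicts the choice.
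\end{proof}

The next lemma is the reason why the critical order is always attained. We denote by $\mathbf 1_j$ the $j$th unit vector of $\R^N$.

\begin{lem}\label{J}
Let $\p$ be reduced. If $\kappa_G(\beta)=0$, then all $p_j\le2$. If $\kappa_G(\beta)>0$, there is a set $J\subset\{1,\dots,N\}$ such that, for all small $\ep>0$,
\begin{equation}\label{gain}
\sum_{j\in J}\frac1{p_j}\ge1\qquad\text{and}\qquad\kappa_G(\beta+\ep\mathbf 1_j)\le\kappa_G(\beta)-\ep,\quad j\in J.
\end{equation}
\end{lem}

\begin{proof}
If $p_j>2$ and $U$ is a maximizer of $e_\alpha$ with $\pi_jU\ne0$, then $e_\beta(U)>e_\alpha(U)\ge0$. This proves the first claim.

Let $\kappa_G(\beta)>0$. By \eqref{super}, $e_\beta$ has a smallest maximizer $W$, and $W\ne0$. Put $J=\{j:\pi_jW\ne0\}$. For $j\in J$, replacing $\beta$ by $\beta+\ep\mathbf 1_j$ lowers the value at each maximizer by at least $\ep$. The other values of $e_\beta$ form a finite set and do not increase. This gives the second inequality in \eqref{gain}.

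By \eqref{onto}, a nonzero vector of $G$ has at least two nonzero components. So $|J|\ge2$, and the first inequality holds if all $p_j\le2$. Otherwise take $j_0$ with $p_{j_0}>2$ and a maximizer $U$ of $e_\alpha$ with $\pi_{j_0}U\ne0$. Put $U_0=U\cap W$. By \eqref{super}, $e_\beta(U_0)\ge e_\beta(U)$. On the other hand,
\[
e_\beta=e_\alpha+\sum_j(\alpha_j-\beta_j)\dim\pi_j(\cdot),
\]
and no term on the right is larger at $U_0$ than at $U$. Hence each term takes the same value at $U_0$ and $U$. Thus $U_0$ is a nonzero maximizer of $e_\alpha$.

By \eqref{onto} there is $x\in H$ such that $I=\{j:x_j\not\perp\pi_jU_0\}$ is not empty. Clearly $I\subset J$. The functionals $u\mapsto u_j\cdot x_j$, $j\in I$, add up to zero on $U_0$. Their common kernel $U_1\subset U_0$ therefore has codimension at most $|I|-1$, while $\dim\pi_jU_1<\dim\pi_jU_0$ for $j\in I$. It follows that
\[
0\le e_\alpha(U_0)-e_\alpha(U_1)\le|I|-1-\sum_{j\in I}\alpha_j=\sum_{j\in I}\frac1{p_j}-1.\qedhere
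\]
\end{proof}

We quote the Brascamp--Lieb inequality in the following form. Part (i) is \cite[Theorem 1.1]{BBFL} combined with the finiteness criterion of \cite{BCCT}, and part (ii) is \cite[Theorem 1.1]{BBBCF}.

\begin{lem}[\cite{BCCT,BBFL,BBBCF}]\label{BLlem}
Let $\Pi_i$ be finitely many linear surjections defined on a Euclidean space $F$, and let $0<w_i\le1$. Suppose that $\dim V\le\sum_iw_i\dim\Pi_iV$ for all subspaces $V\subset F$, with equality for $V=F$. Then
\[
\int_O\prod_ig_i(\widetilde\Pi_ix)^{w_i}\,dx\le C\prod_i\Big(\int g_i\Big)^{w_i},\qquad g_i\ge0,
\]
holds (i) for $O=F$, uniformly over linear maps $\widetilde\Pi_i$ close to $\Pi_i$, and (ii) for smooth maps $\widetilde\Pi_i$ with derivative $\Pi_i$ at $0$ and some neighborhood $O$ of $0$.
\end{lem}

For $X\subset E$ and nonnegative sequences $c_j$ on $\Z^{n_j}$, put
\[
\Sigma(X;c)=\sup_{w\in E}\ \sum_{\nu\in\Z^{n_*}:\ \dist(\nu,X+w)\le\sqrt{n_*}}\ \prod_{j=1}^Nc_j(\nu_j).
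\]
Covering by translates shows that replacing $\sqrt{n_*}$ by $A\ge1$ costs a factor $O(A^{n_*})$. Summing over dyadic values of $A$ gives
\begin{equation}\label{tails}
\sum_{\nu\in\Z^{n_*}}\la\dist(\nu,X)\ra^{-n_*-1}\prod_jc_j(\nu_j)\lesssim\Sigma(X;c).
\end{equation}

Case (i) of the next proposition is due to Maldague \cite{Ma}, and its uniformity to B\'enard--He \cite{BH}. We also need the nonlinear case (ii), with no loss in the exponent. We obtain both by reducing to Lemma \ref{BLlem} through a filtration of Harder--Narasimhan type.

\begin{prop}\label{disc}
Let $F\subset E$ be a nonzero subspace and $\theta\in[0,1]^N$. The estimate
\[
\Sigma(LX;c)\lesssim L^{\kappa_F(\theta)}\prod_{j=1}^N\|c_j\|_{\ell^{1/\theta_j}},\qquad L\ge1,
\]
holds (i) for $X=F'\cap B_1$, uniformly over the subspaces $F'$ close to $F$, and (ii) for a sufficiently small neighborhood $X$ of $0$ in a smooth submanifold with tangent space $F$ at $0$.
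\end{prop}

\begin{proof}
Put $\varrho(V)=\sum_j\theta_j\dim\pi_jV$. Choose $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=F$ successively, so that $V=F_i$ minimizes
\[
\frac{\varrho(V)-\varrho(F_{i-1})}{\dim V-\dim F_{i-1}},\qquad F_{i-1}\subsetneq V\subset F.
\]
Let $\tau_i$ be the minimum. Testing with $V=F_{i+1}$ shows that $\tau_i\le\tau_{i+1}$. The numbers $a_i=1/\max\{1,\tau_i\}$ and $b_i=(1-\tau_i)_+$ are nonincreasing and satisfy $a_i\tau_i+b_i=1$. Put $a_{l+1}=b_{l+1}=0$.

Let $\Pi_i$ be the orthogonal projection of $E$ onto $F_i$, and give it the weight $w_i=b_i-b_{i+1}$. Let $\Pi_{ij}$ be $\pi_j$ followed by the orthogonal projection onto $\pi_jF_i$, and give it the weight $w_{ij}=\theta_j(a_i-a_{i+1})$. For $V\subset F$ put $V_i=V\cap F_i$. By \eqref{super} and the choice of $F_i$,
\[
\varrho(V_i)-\varrho(V_{i-1})\ge\varrho(V_i+F_{i-1})-\varrho(F_{i-1})\ge\tau_i(\dim V_i-\dim V_{i-1}).
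\]
Since $\Pi_{ij}V\supset\pi_jV_i$ and $\Pi_iV\supset V_i$, summation by parts gives
\begin{align*}
\sum_{i,j}w_{ij}\dim\Pi_{ij}V+\sum_iw_i\dim\Pi_iV
&\ge\sum_i\big[a_i(\varrho(V_i)-\varrho(V_{i-1}))+b_i(\dim V_i-\dim V_{i-1})\big]\\
&\ge\dim V,
\end{align*}
with equality for $V=F$. We discard the maps of weight zero or rank zero and apply Lemma \ref{BLlem}. It gives the Brascamp--Lieb inequality for these maps on $X'=F'\cap B_2$ in case (i), and on a neighborhood $X'$ of $0$ in the submanifold in case (ii). In case (ii) we take $X$ relatively compact in $X'$. By scaling, the inequality holds on $LX'$ with the same constant.

Normalize $\|c_j\|_{\ell^{1/\theta_j}}=1$, so that $c_j\le1$, and fix a translation $w\in E$. Let $g_i$ be the characteristic function of $F_i\cap B_{CL}$. For $\theta_j>0$ and $x\in\pi_jF_i$, let $g_{ij}(x)$ be the sum of $c_j(\nu_j)^{1/\theta_j}$ over the $\nu_j$ with $|\Pi_{ij}(\nu-w)-x|\le\sqrt{n_*}+1$; this condition involves only $\nu_j$. Then $\int g_{ij}\lesssim1$. Since $\sum_iw_{ij}\le\theta_j$, we have
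\[
\prod_jc_j(\nu_j)\le\prod_{i,j}g_{ij}(\Pi_{ij}x)^{w_{ij}}\prod_ig_i(\Pi_ix)^{w_i}
\]
whenever $x\in LX'$ and $|\nu-w-x|\le\sqrt{n_*}+1$. If $\dist(\nu,LX+w)\le\sqrt{n_*}$, these $x$ form a set of surface measure $\gtrsim1$, and the sets for different $\nu$ have bounded overlap. Integrating over $LX'$ gives $\Sigma(LX;c)\lesssim L^{\sum_iw_i\dim F_i}$. Finally,
\[
\sum_iw_i\dim F_i=\sum_{i:\ \tau_i<1}(1-\tau_i)(\dim F_i-\dim F_{i-1})=e_\theta(F_{i_*})\le\kappa_F(\theta),
\]
where $i_*$ is the number of $i$ with $\tau_i<1$.
\end{proof}

\begin{rem}
For an integer $R\ge1$ and a sequence $c$ on $\Z^n$, let $\C_R^{t}c(\mu)$ be the $\ell^{1/t}$-norm of $c$ on the cube $R\mu+[0,R)^n$. For $F'$ close to $F$ and $L\ge1$ we have
\begin{equation}\label{two}
\Sigma(F'\cap B_{RL};c)\lesssim R^{\kappa_F(\theta)}\,\Sigma\big(F'\cap B_L;(\C_R^{\theta_j}c_j)_j\big).
\end{equation}
To see this, split the sum on the left among the cubes $R\mu+[0,R)^{n_*}$. In one cube the points lie within $O(1)$ of a translate of $F'\cap B_{CR}$, so Proposition \ref{disc} applies. The $\mu$ which occur lie within $O(1)$ of a translate of $F'\cap B_L$.
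\end{rem}

\section{Proof of Theorem \ref{main}}

We may assume that $\delta=\rho$ and $m=m_\rho$. We may also assume that $\p$ is reduced. In case (b) this is Lemma \ref{dual}(2). In cases (a) and (c) we use Lemma \ref{dual}(3), multiplying $f_j$ by a cutoff when $\widetilde p_j<p_j$. In case (b) we multiply $\sigma$ by a dilated cutoff in $z$ and pass to the limit at the end. So $\sigma$ has compact support in $z$, and no constant will depend on this support.

For $k\ge0$ we put
\[
r=2^{-\rho k},\qquad L=2^{(1-\rho)k},\qquad\text{so that}\qquad r^{-\kappa_G(\alpha)}L^{\kappa_G(\beta)}=2^{-km}.
\]
A \emph{$k$-amplitude} is a smooth function $a(z,\eta)$ with compact support in $\Omega\times\supp\psi_k$ such that $|\pa_z^\gamma\pa_\eta^{\gamma'}a|\lesssim r^{|\gamma'|-|\gamma|}$, with constants independent of $k$. We have
\[
\Lambda_\sigma=\sum_{k\ge0}2^{km}\Lambda_{a_k},
\]
where $a_k=2^{-km}\psi_k(\eta)\sigma$ is a $k$-amplitude. The kernel of $\Lambda_{a_k}$ belongs to $C_c^\infty(E)$.

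Choose $\chi\in C_c^\infty((-1,1)^{n_*})$ and $\varphi\in C_c^\infty((-1,1)^d)$ whose integer translates add up to $1$. In each dimension $n$, fix $\widetilde\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. For $g$ on $\R^n$ and $y,\nu\in\Z^n$, define
\[
g^y(w)=\widetilde\chi(w)g(r(y+w)),\qquad c[g](y,\nu)=|\widehat{g^y}(\nu)|.
\]
The Hausdorff--Young inequality on the torus, together with H\"older's inequality if $p_j>2$, gives
\begin{equation}\label{HY}
\big\|\,\|c[g](y,\nu)\|_{\ell^{1/\beta_j}_\nu}\big\|_{\ell^{p_j}_y}\lesssim r^{-n_j/p_j}\|g\|_{L^{p_j}},\qquad g\in L^{p_j}(\R^{n_j}).
\end{equation}
Below, $y\in\Z^{n_*}$ runs over the points for which $r(y+[-1,1]^{n_*})$ meets $\Omega$. We pick a point $z_y$ in the intersection, and denote by $A_y$ the transpose of $\Phi'(z_y)$ and by $G_y$ its range. In case (c) we take $\Omega$ so small that Proposition \ref{disc}(i) applies to all $G_y$, for the finitely many $\theta$ used below.

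\begin{lem}\label{model}
If $a$ is a $k$-amplitude and $M>0$, then
\[
|\Lambda_a(f_1,\dots,f_N)|\lesssim r^{\dim H}\sum_y\Big\la\frac{\Phi(z_y)}r\Big\ra^{-M}\sum_{\substack{\lambda\in\Z^d\\\la\lambda\ra\approx L}}\ \sum_{\nu\in\Z^{n_*}}\la\nu-A_y\lambda\ra^{-M}\prod_jc[f_j](y_j,\nu_j).
\]
\end{lem}

\begin{proof}
Split $a$ into the pieces $a\,\chi(z/r-y)\varphi(r\eta-\lambda)$. Only $\la\lambda\ra\approx L$ occur. With $z=r(y+w)$ and $\eta=(\lambda+\zeta)/r$, one piece contributes
\[
r^{\dim H}\int b(w)e^{-iA_y\lambda\cdot w}\prod_jf_j^{y_j}(w_j)\,dw,
\]
where
\[
b(w)=\chi(w)e^{i(A_y\lambda\cdot w-\lambda\cdot\Phi(z)/r)}\int e^{-i\zeta\cdot\Phi(z)/r}a\Big(z,\frac{\lambda+\zeta}r\Big)\varphi(\zeta)\,d\zeta.
\]
The exponent in front of the last integral is constant in $w$ if $\Phi$ is linear. In case (c), its $w$-derivatives of positive order are $O(rL)$, and $rL\le1$ because $\rho\ge1/2$. The $w$-derivatives of $\Phi(z)/r$ of positive order are bounded, and so are all derivatives of $a(z,(\lambda+\zeta)/r)$ in $(w,\zeta)$. Integration by parts in $\zeta$ gives $|\pa^\gamma b|\lesssim\la\Phi(z_y)/r\ra^{-M}$. By Parseval's formula on $[-\pi,\pi]^{n_*}$, the integral in $w$ is a multiple of
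\[
\sum_\nu\widehat b(A_y\lambda-\nu)\prod_j\widehat{f_j^{y_j}}(\nu_j),
\]
and the lemma follows.
\end{proof}

\begin{lem}\label{space}
Let $a$ be a $k$-amplitude and let $C$ be a large constant. Suppose that
\[
\Sigma\big(G_y\cap B_{CL};(c[f_j](y_j,\cdot))_j\big)\le\prod_ju_j(y_j)\qquad\text{for all }y.
\]
Then $|\Lambda_a(f_1,\dots,f_N)|\lesssim r^{-\kappa_G(\alpha)}\prod_jr^{n_j/p_j}\|u_j\|_{\ell^{p_j}}$.
\end{lem}

\begin{proof}
The points $A_y\lambda$ are uniformly separated and lie in $G_y\cap B_{CL}$. By \eqref{tails}, the sum over $\lambda$ and $\nu$ in Lemma \ref{model} is $\lesssim\prod_ju_j(y_j)$.

Let $X$ be $H\cap\Omega$ in case (a) and $H$ in case (b). In case (c), let $X$ be a neighborhood of $0$ in $\{\Phi=0\}$ to which Proposition \ref{disc}(ii) applies with $\theta=1/\p$. After shrinking $\Omega$ in case (c), we have $\dist(z,X)\lesssim|\Phi(z)|$ on $\Omega$. Hence $\la\dist(y,X/r)\ra\lesssim\la\Phi(z_y)/r\ra$, and \eqref{tails} gives
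\[
|\Lambda_a(f_1,\dots,f_N)|\lesssim r^{\dim H}\,\Sigma(X/r;u)\lesssim r^{\dim H-\kappa_H(1/\p)}\prod_j\|u_j\|_{\ell^{p_j}}.
\]
In case (b) we have used that $\kappa_H(1/\p)=0$, which allows us to let the radius in Proposition \ref{disc} tend to infinity. Now apply Lemma \ref{dual}(1).
\end{proof}

Lemma \ref{space}, Proposition \ref{disc} with $\theta=\beta$, and \eqref{HY} show that every $k$-amplitude satisfies
\begin{equation}\label{single}
|\Lambda_a(f_1,\dots,f_N)|\lesssim2^{-km}\prod_j\|f_j\|_{L^{p_j}}.
\end{equation}
It remains to sum in $k$. We choose a set $J$ of indices and decompose $f_j=\sum_\ell g_{j,\ell}$ for $j\in J$, as follows.

If $\kappa_G(\beta)>0$, we take $J$ from Lemma \ref{J}, and $g_{j,\ell}$, $t_{j,\ell}$ from Lemma \ref{dec}. We put $\bar p_j=p_j$.

If $\kappa_G(\beta)=0$, then all $p_j\le2$. The term $k=0$ is covered by \eqref{single}, so let $k\ge1$. For $\eta\ne0$, the gradient of $\eta\cdot\Phi$ at $0$ is a nonzero vector of $G$, and so has two nonzero components. After a finite conic partition of unity in $\eta$, and after shrinking $\Omega$ in case (c), we may thus assume the following. There is a set $J$ of two indices, and for each $j\in J$ a partial derivative $\pa$ in one coordinate of $z_j$, such that
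\begin{equation}\label{ell}
|\eta\cdot\pa\Phi(z)|\gtrsim2^k\qquad\text{on }\supp a_k.
\end{equation}
We put $g_{j,\ell}=\psi_\ell(D)f_j$, $t_{j,\ell}=C\|g_{j,\ell}\|_{L^{p_j}}$ and $\bar p_j=2$. Property (i) of Lemma \ref{dec} still holds.

In both cases, using \eqref{emb} in the second one, we have
\begin{equation}\label{summ}
\sum_{j\in J}\frac1{\bar p_j}\ge1,\qquad\|t_{j,\ell}\|_{\ell^{\bar p_j}_\ell}\lesssim\|f_j\|_{h^{p_j}}\quad(j\in J).
\end{equation}
We claim that there is $\ep_0>0$ such that, for $j\in J$ and arbitrary $F_i\in L^{p_i}$, $i\ne j$,
\begin{equation}\label{goal}
|\Lambda_{a_k}(F_1,\dots,g_{j,\ell},\dots,F_N)|\lesssim2^{-km}2^{-\ep_0|k-\ell|}\,t_{j,\ell}\prod_{i\ne j}\|F_i\|_{L^{p_i}}.
\end{equation}
In its proof we write $g=g_{j,\ell}$, $t=t_{j,\ell}$, $p=p_j$ and $n=n_j$, and we display only the $j$th argument of the forms.

\medskip\noindent
\textbf{Estimate for $\ell>k$.}
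Here $g=2^{-\ell}\dv\mathbf h$ with $\|\mathbf h\|_{L^p}\le t$. For a partial derivative $\pa$ in $z_j$ and a component $h$ of $\mathbf h$, integration by parts gives
\[
\Lambda_{a_k}(2^{-\ell}\pa h)=2^{k-\ell}\Lambda_{a'}(h),\qquad a'=2^{-k}\big(i(\eta\cdot\pa\Phi)a_k-\pa a_k\big).
\]
Since $a'$ is a $k$-amplitude, \eqref{goal} follows from \eqref{single}.

\medskip\noindent
\textbf{Estimate for $\ell\le k$ when $\kappa_G(\beta)=0$.}
By \eqref{ell}, $a'=-i2^ka_k/(\eta\cdot\pa\Phi)$ is a $k$-amplitude, and so is $r\pa a'$. Integration by parts gives
\[
\Lambda_{a_k}(g)=2^{-k}\Lambda_{a'}(\pa g)+L^{-1}\Lambda_{r\pa a'}(g).
\]
We have $\|\pa g\|_{L^p}\lesssim2^\ell t$ and $L\ge2^{(1-\rho)(k-\ell)}$. Again \eqref{goal} follows from \eqref{single}.

\medskip\noindent
\textbf{Estimate for $\ell\le k$ when $\kappa_G(\beta)>0$.}
Let $R=\lceil r2^\ell\rceil$. Then $R\le2L$ and $L/R\gtrsim2^{(1-\rho)(k-\ell)}$. We first show that, for small $\ep>0$,
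\begin{equation}\label{better}
\Big\|\,\big\|\C_R^{\beta_j}c[g](y,\cdot)\big\|_{\ell^{1/(\beta_j+\ep)}}\Big\|_{\ell^p_y}\lesssim r^{-n/p}t.
\end{equation}

Let $p\ge2$, so that $\beta_j=1/2$. By the Cauchy--Schwarz inequality and Parseval's formula,
\[
\big\|\C_R^{1/2}c[g](y,\cdot)\big\|_{\ell^1}\lesssim\big\|\la\nu/R\ra^n\,\widehat{g^y}(\nu)\big\|_{\ell^2_\nu}\lesssim\sum_{|\gamma|\le n}R^{-|\gamma|}\|\pa^\gamma g^y\|_{L^p}.
\]
The $\ell^p_y$-norm of the right side is $\lesssim r^{-n/p}\sum_{|\gamma|\le n}(r/R)^{|\gamma|}\|\pa^\gamma g\|_{L^p}$. Since $r/R\le2^{-\ell}$, Lemma \ref{dec}(ii) and Bernstein's inequality give \eqref{better}.

Let $p<2$, so that $\beta_j=1/p'<1/2$. We use a form of the Hausdorff--Young inequality for amalgams (cf.\ \cite{Hol}). Take $\phi\in C_c^\infty(B_1)$ with $|\widehat\phi|\ge1$ on $[0,1]^n$, and put $\phi_\mu(w)=R^n\phi(Rw)e^{iR\mu\cdot w}$. The function $g^y*\phi_\mu$ is supported in $[-3,3]^n$ and has Fourier transform $\widehat{g^y}(\nu)\widehat\phi(\nu/R-\mu)$. Hence $\C_R^{\beta_j}c[g](y,\cdot)(\mu)\lesssim\|g^y*\phi_\mu\|_{L^p}$. Moreover,
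\[
g^y*\phi_\mu(w)=\int g^y(w-v/R)\phi(v)e^{i\mu\cdot v}\,dv.
\]
Since $r/R\le2^{-\ell}$, Parseval's formula gives $\|g^y*\phi_\mu(w)\|_{\ell^2_\mu}\lesssim g^*(r(y+w))$. By Minkowski's inequality, which applies because $p\le2$,
\[
\big\|\C_R^{\beta_j}c[g](y,\cdot)\big\|_{\ell^2}\lesssim\big\|g^*(r(y+w))\big\|_{L^p_w([-3,3]^n)}.
\]
Taking the $\ell^p_y$-norm and using Lemma \ref{dec}(iii), we get \eqref{better} for $\ep\le1/2-\beta_j$.

Now apply \eqref{two} with $\theta=\beta$, and then Proposition \ref{disc} with $\theta=\beta+\ep\mathbf 1_j$. By \eqref{gain}, all nonnegative sequences satisfy
\[
\Sigma(G_y\cap B_{CL};c)\lesssim R^{\kappa_G(\beta)}\Big(\frac LR\Big)^{\kappa_G(\beta)-\ep}\big\|\C_R^{\beta_j}c_j\big\|_{\ell^{1/(\beta_j+\ep)}}\prod_{i\ne j}\|c_i\|_{\ell^{1/\beta_i}}.
\]
Together with Lemma \ref{space}, \eqref{HY} and \eqref{better}, this proves \eqref{goal} with $\ep_0=(1-\rho)\ep$.

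\medskip\noindent
\textbf{Summation.}
Insert the decompositions of all $f_j$, $j\in J$, into $\Lambda_{a_k}$. To each term apply \eqref{goal}, with the index $j$ for which $|k-\ell_j|$ is largest. We obtain
\[
|\Lambda_\sigma(f_1,\dots,f_N)|\lesssim\sum_{k\ge0}\prod_{j\in J}\Big(\sum_{\ell\ge0}2^{-\ep_0|k-\ell|/N}t_{j,\ell}\Big)\prod_{i\notin J}\|f_i\|_{L^{p_i}}.
\]
By \eqref{summ} and the inequalities of H\"older and Young, this is $\lesssim\prod_j\|f_j\|_{h^{p_j}}$. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{nec}}

Assume \eqref{bdd}. By the uniform boundedness principle, the norm of $\Lambda_\sigma$ is bounded on bounded sets of symbols. The same holds for the subspace of symbols independent of $z$. We write $\T=\R/2\pi\Z$, with normalized measure, and denote the Fourier coefficients of a trigonometric polynomial $P$ by $\widehat P(\nu)$.

\begin{lem}\label{poly}
Let $Y\subset\R^{n_j}$ be a subspace, $v\in\R^{n_j}$, $L\ge1$ and $\ep>0$. There is a trigonometric polynomial $P$ such that
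\[
|\widehat P(\nu)|\ge1\ \text{ if }\ \dist(\nu,v+Y\cap B_L)\le\sqrt{n_*},\qquad\|P\|_{L^{p_j}(\T^{n_j})}\lesssim L^{\beta_j\dim Y+\ep},
\]
and whose spectrum lies within distance $C$ of $v+Y\cap B_{CL}$. The constants do not depend on $v$ or $L$.
\end{lem}

\begin{proof}
If $2\le p_j<\infty$, put random signs on the $O(L^{\dim Y})$ prescribed frequencies and use Khintchine's inequality. If $p_j=\infty$, do the same with a large finite exponent $u$ and use $\|P\|_{L^\infty}\lesssim L^{n_j/u}\|P\|_{L^u}$.

If $p_j<2$, write $\nu-v=\xi'+\xi''$ with $\xi'\in Y$ and $\xi''\perp Y$. Put $\widehat P(\nu)=\phi(\xi'/L+\xi'')$, where $\phi\in C_c^\infty$ equals $1$ on a large ball. Poisson summation gives $\|P\|_{L^1}\lesssim1$, and $\|P\|_{L^2}\lesssim L^{(\dim Y)/2}$. Now use H\"older's inequality.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
Let $k$ be large, and let $r$ and $L$ be as in Section 3. Fix subspaces $V\subset H$ and $W\subset G$, and a vector $v\in G$ with $|v|\ge2$. Put
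\[
S=\{\nu\in\Z^{n_*}:\dist(\nu,Lv+W\cap B_L)\le\sqrt{n_*}\}.
\]
This set has $\gtrsim L^{\dim W}$ elements. Let $P_j$ be given by Lemma \ref{poly} for $\pi_jW$ and $Lv_j$, and let $P=P_1\otimes\dots\otimes P_N$. Then $|\widehat P|\ge1$ on $S$.

Let $A$ be the transpose of $\Phi'(0)$. For $\nu\in S$, define $\lambda_\nu\in\R^d$ by requiring that $A\lambda_\nu$ be the orthogonal projection of $\nu$ on $G$. Then $|\lambda_\nu|\approx L$ and $|\nu-A\lambda_\nu|\le\sqrt{n_*}$, and a unit ball contains $\lambda_\nu$ for only $O(1)$ points $\nu$. Put
\[
\Theta_\nu(z)=r^{-1}\big(\nu\cdot z-\lambda_\nu\cdot\Phi(z)\big).
\]

Fix $\phi\in C_c^\infty(\R^d)$ with $\widehat\phi\ge0$ and $\widehat\phi(0)>0$, and let $c>0$ be small. Choose smooth functions $0\le u_j\le1$, equal to $1$ on the $cr$-neighborhood of $\pi_j(V\cap B_c)$ and supported in its $2cr$-neighborhood. Put $U=u_1\otimes\dots\otimes u_N$. Let $\chi_0$ be a cutoff supported in $\Omega$ and equal to $1$ on $\supp U$ for all $k$. If $\Omega=E$, take $\chi_0=1$. For $\omega\in\T^{n_*}$ we define
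\begin{align*}
f_j^\omega(z_j)&=u_j(z_j)P_j(z_j/r+\omega_j),\\
\sigma^\omega(z,\eta)&=2^{km}\sum_{\nu\in S}\frac{|\widehat P(\nu)|}{\widehat P(\nu)}e^{-i\nu\cdot\omega}\chi_\nu(z)\phi(r\eta-\lambda_\nu),
\end{align*}
where $\chi_\nu$ is specified below. We average over $\omega$; a similar averaging over translations appears in \cite{CDY}. By orthogonality,
\begin{equation}\label{avg}
\int_{\T^{n_*}}\Lambda_{\sigma^\omega}(f_1^\omega,\dots,f_N^\omega)\,d\omega
=2^{km}r^{-d}\sum_{\nu\in S}|\widehat P(\nu)|\int_E\chi_\nu e^{i\Theta_\nu}\,\widehat\phi(\Phi/r)\,U\,dz.
\end{equation}

For (1), take $\chi_\nu=\chi_0e^{-i\Theta_\nu}$. Here $\Theta_\nu$ is linear with gradient $O(1/r)$, so the $\sigma^\omega$ form a bounded set in $S^m_{\rho,\rho}(\Omega)$.

For (2), take $V=0$ and $\chi_\nu=\chi_0$. The $\sigma^\omega$ form a bounded set in $S^m_{\rho,0}(\Omega)$. We have $|\Theta_\nu(z)|\lesssim(|z|+L|z|^2)/r$, where the second term is absent if $\Phi$ is linear, and $rL\le1$ otherwise. Hence $\operatorname{Re}e^{i\Theta_\nu}\ge1/2$ on $\supp U$ when $c$ is small.

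In both cases $U=1$ and $\widehat\phi(\Phi/r)\gtrsim1$ on the $cr$-neighborhood of $V\cap B_c$. The real part of \eqref{avg} is therefore
\begin{equation}\label{lower}
\gtrsim2^{km}L^{\dim W}r^{\dim H-\dim V}.
\end{equation}

Suppose that all $p_j>1$. By Fubini's theorem and Jensen's inequality,
\[
\int_{\T^{n_*}}\prod_j\|f_j^\omega\|_{L^{p_j}}\,d\omega\le\prod_j\|u_j\|_{L^{p_j}}\|P_j\|_{L^{p_j}}\lesssim\prod_jr^{(n_j-\dim\pi_jV)/p_j}L^{\beta_j\dim\pi_jW+\ep}.
\]
Comparing with \eqref{lower}, and letting $k\to\infty$ and then $\ep\to0$, we find
\begin{equation}\label{necm}
m\le-\rho\Big(e_{1/\p}(V)+\sum_j\frac{n_j}{p_j}-\dim H\Big)-(1-\rho)e_\beta(W).
\end{equation}
If some $p_j=1$, we use $\|f\|_{h^1}\lesssim\|f\|_{L^u}$ for $u>1$ and $f$ supported in a fixed ball. We run the argument with $u$ in place of $p_j$ and let $u\to1$, which again gives \eqref{necm}.

In (1) we maximize over $V$ and $W$. In (2) we maximize over $W$ and note that $e_{1/\p}(0)=0=\kappa_H(1/\p)$. By Lemma \ref{dual}(1), $m\le m_\rho$ in both cases.
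\end{proof}

\begin{proof}[Proof of (3)]
Let $\sigma=\phi(\eta)$, so that the kernel is $\widehat\phi(\Phi(z))\ge0$. Given $V\subset H$ and $R\ge1$, let $f_j$ be a sum of $O(R^{\dim\pi_jV})$ integer translates of a fixed nonnegative bump function, with $f_j\ge1$ on the unit neighborhood of $\pi_j(V\cap B_R)$. Then $\Lambda_\sigma(f_1,\dots,f_N)\gtrsim R^{\dim V}$ and $\|f_j\|_{h^{p_j}}\lesssim R^{(\dim\pi_jV)/p_j}$. Letting $R\to\infty$ gives \eqref{BL}.
\end{proof}

Corollary \ref{cor} follows from Theorems \ref{main} and \ref{nec} and Lemma \ref{dual}(2).

\begin{rem}\label{half}
Theorem \ref{main}(c) fails for $\rho<1/2$. Let $E=\R^2$, $\Phi(z)=e^{z_1-z_2}-1$ and $p_1=p_2=2$, so that $m_\rho=0$. Take a bump function $\phi\ge0$ with small support and $\phi(0)>0$, and put
\[
\sigma_k(z,\eta)=\chi_0(z)2^{k/2}\int e^{i\eta t-i2^k\log(1+t)}\phi(t/r)\,dt.
\]
These symbols are bounded in $S^0_{\rho,0}(\Omega)$, by van der Corput's lemma for $\eta\approx2^k$ and by integration by parts elsewhere. The kernel of $\Lambda_{\sigma_k}$ is $2\pi2^{k/2}e^{-i2^k(z_1-z_2)}\chi_0(z)\phi(\Phi(z)/r)$. Testing on modulated bump functions shows that its norm is $\gtrsim2^{k(1/2-\rho)}$.
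\end{rem}

\section{Proof of Theorem \ref{besov}}

In this section $\rho=0$, so that $r=1$ and $L=2^k$.

\medskip\noindent
\textbf{Necessity.}
Let $I\in\I$. We use the construction for Theorem \ref{nec}(2), with $W\subset G_I$ and with $v\in G$ of support $I$ whose nonzero components are large. For $j\in I$ the spectrum of $P_j$ lies in $\{|\nu|\approx2^k\}$, and for $j\notin I$ it lies in a fixed ball. The functions $u_j$ are fixed bumps. Bernstein's inequalities for $P_j$ and $\Delta^{-M}P_j$ give
\[
\|\psi_\ell(D)f_j^\omega\|_{L^{p_j}}\lesssim2^{-M|k-\ell|}\|P_j\|_{L^{p_j}},\qquad j\in I,
\]
for every $M$. Hence the Besov norm of $f_j^\omega$ is $\lesssim L^{s_j+\beta_j\dim\pi_jW+\ep}$ for $j\in I$, and $\lesssim L^\ep$ for $j\notin I$. Comparing with \eqref{lower}, we get $m+e_\beta(W)\le\sum_{j\in I}s_j$. Thus $\vartheta(I)\ge0$.

\medskip\noindent
\textbf{Sufficiency.}
As before we may assume that $\sigma$ has compact support in $z$. Summing the estimates of Lemma \ref{model} over $k$, we obtain, for every $M$,
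\begin{equation}\label{modelB}
|\Lambda_\sigma(f_1,\dots,f_N)|\lesssim\sum_y\la\Phi(z_y)\ra^{-M}\sum_\nu\la\nu\ra^m\la\dist(\nu,G)\ra^{-M}\prod_jc[f_j](y_j,\nu_j).
\end{equation}
Let $Z_0=\{|\nu|<2\}$ and $Z_k=\{2^k\le|\nu|<2^{k+1}\}$ for $k\ge1$, and put
\[
T_j(k)=2^{ks_j}\big\|\,\|c[f_j](y,\nu)\|_{\ell^{1/\beta_j}_\nu(Z_k)}\big\|_{\ell^{p_j}_y}.
\]
For $g=\psi_\ell(D)f_j$ and $\nu\in Z_k$, we integrate by parts in $\widehat{g^y}(\nu)$. If $\ell<k$ we move derivatives onto $g^y$. If $\ell>k$ we write $g=\Delta^M(\Delta^{-M}g)$ and move them onto $\widetilde\chi(w)e^{-i\nu\cdot w}$. Then \eqref{HY}, used with derivatives of $\widetilde\chi$ as cutoffs, gives $2^{-ks_j}T_j(k)\lesssim\sum_\ell2^{-M|k-\ell|}\|\psi_\ell(D)f_j\|_{L^{p_j}}$. Consequently
\begin{equation}\label{Tj}
\|T_j\|_{\ell^{q_j}}\lesssim\|f_j\|_{B^{s_j}_{p_j,q_j}}.
\end{equation}

Consider the part of \eqref{modelB} where $\nu_j\in Z_{k_j}$ for all $j$ and $2^b\le\la\dist(\nu,G)\ra<2^{b+1}$. Put $K=\max_jk_j$ and $I_t=\{j:k_j>t\}$ for integers $0\le t<K$. We claim that sequences $c_j$ supported in $Z_{k_j}$ satisfy
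\begin{equation}\label{multi}
\Sigma(G\cap B_{2^K};c)\lesssim2^{\sum_{t<K}\kappa_{G_{I_t}}(\beta)}\prod_j\|c_j\|_{\ell^{1/\beta_j}}.
\end{equation}
To prove this, apply \eqref{two} once for each pair $t<t'$ of consecutive elements of $\{0,k_1,\dots,k_N\}$, in increasing order. Take $R=2^{t'-t}$, $\theta_j=\beta_j$ for $j\in I_t$, and $\theta_j=1$ for $j\notin I_t$. At that stage the sequences with $j\notin I_t$ have only $O(1)$ nonzero terms, so the choice $\theta_j=1$ costs a constant. For $W\subset G$ we have
\[
\dim W-\dim(W\cap G_{I_t})\le\sum_{j\notin I_t}\dim\pi_jW.
\]
Hence $\kappa_G(\theta)\le\kappa_{G_{I_t}}(\beta)$, and \eqref{multi} follows.

We use \eqref{multi} for the sum over $\nu$, and we sum over $y$ as in Lemma \ref{space}. Since $\sum_jk_js_j=\sum_{t<K}\sum_{j\in I_t}s_j$, the part under consideration is
\begin{equation}\label{part}
\lesssim2^{-b(M-n_*)}\,2^{-\sum_{t<K}\vartheta(I_t)}\prod_jT_j(k_j).
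\end{equation}

Suppose that this part contains a point $\nu$. Let $C_0$ be a large constant, and let $b\le t<K$ be such that no $k_j$ lies in $(t,t+C_0]$. Then
\[
\dist(\nu,G_{I_t})\lesssim\dist(\nu,G)+\sum_{j\notin I_t}|\nu_j|\lesssim2^t,
\]
while $|\nu_j|\ge2^{t+C_0}$ for $j\in I_t$. The projection of $\nu$ on $G_{I_t}$ therefore has support exactly $I_t$. So $I_t\in\I$ for all but at most $b+NC_0$ values of $t$. As $\vartheta\ge0$ on $\I$, there are $C,\ep>0$, independent of $M$, such that
\[
2^{-\sum_{t<K}\vartheta(I_t)}\lesssim2^{Cb}\,2^{-\ep\#\{t<K:\ I_t\notin\I_0\}}.
\]
For large $M$ we can now sum \eqref{part} over $b$.

It remains to sum over $k_1,\dots,k_N$. After relabeling, we may restrict the sum to $k_1\ge\dots\ge k_N$. With $k_{N+1}=0$, we have to estimate
\[
\sum_{k_1\ge\dots\ge k_N\ge0}\ \prod_{i:\ \{1,\dots,i\}\notin\I_0}2^{-\ep(k_i-k_{i+1})}\prod_{j=1}^NT_j(k_j).
\]
The initial segments $\{1,\dots,i\}$ which belong to $\I_0$ cut $\{1,\dots,N\}$ into blocks. If we drop the ordering between different blocks, the sum factors. Consider a block $I\setminus I'$ with $I,I'\in\I_0$. We fix the differences $k_i-k_{i+1}$ inside it and apply H\"older's inequality, using \eqref{qcond}. Summing over the differences, we get the bound $\prod_{j\in I\setminus I'}\|T_j\|_{\ell^{q_j}}$. If a final block remains, all its $k_j$ are summed against an exponentially decreasing weight, and the $\ell^\infty$-norms of the $T_j$ suffice. By \eqref{Tj}, this proves \eqref{bddB}, and with it Theorem \ref{besov}.

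\end{document}
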